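\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indic}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Ballistic annihilation with general speeds]{Survival in ballistic annihilation with general speed distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
We study ballistic annihilation with an arbitrary bounded law of speeds. If the law is symmetric and gives mass $p>1/4$ to $0$, we prove that a static particle survives with probability at least $(2-p^{-1/2})^2$. This is optimal, and equality holds only in the known case of three speeds. For atomless laws, we identify the joint law of the speeds of the survivors of a finite system, and obtain a necessary and sufficient condition for survival on the half-line. Finally, we disprove the conjecture of Sidoravicius and Tournier that negative-speed particles can survive on the half-line whenever the law is symmetric: there is a symmetric law with a positive density on $(-1,1)$ under which every particle is annihilated. We also construct such a law for which the conjectured behavior does hold.
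}

\section{Introduction}

In ballistic annihilation, each point of a Poisson process on the line, or on the positive half-line, carries a particle. The particles travel at constant speeds, drawn independently from a boundedly supported law $\mu$ on $\R$, and any two that meet disappear. The basic question is which particles have a chance of never being annihilated.

Suppose first that $\mu$ is symmetric and that $p=\mu(\{0\})>0$. In Section~\ref{sec:atom} we show that the probability that a static particle survives the particles on its right is
\[\theta=\max\Big(0,\ 2+2\rho-\frac1{\sqrt p}\Big),\]
where $\rho\ge0$ is the expected number of times that this particle is rescued when the others are added one by one. Static particles therefore survive on the full line as soon as $p>1/4$, whatever the other speeds may be. They also survive at $p=1/4$, unless there are only three speeds. Section~\ref{sec:atomless} deals with atomless laws. There we show that a leftmost particle of speed $v$ can survive if and only if $\sum_{n\text{ odd}}\frac1n\P(V_n<v)<\infty$, where $V_n$ is the speed of the only survivor among $n$ particles on a circle. In Sections~\ref{sec:extinction} and~\ref{sec:survival} we construct two symmetric laws with positive densities on $(-1,1)$. Under the first, every particle on the half-line is annihilated. Under the second, the leftmost particle can survive exactly when its speed is negative.

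Earlier work on static particles is mostly about the three-speed law $\frac{1-p}2\delta_{-1}+p\delta_0+\frac{1-p}2\delta_1$, for which the threshold $1/4$ was predicted in~\cite{KRL,DRFP}. Sidoravicius and Tournier~\cite{ST} proved survival for $p>1/3$ and slightly below; see also~\cite{DJ,BGJ}. Haslegrave, Sidoravicius and Tournier~\cite{HST} then established that $\theta=\max(0,2-p^{-1/2})$ for this law, and Junge and Lyu~\cite{JL} obtained bounds for asymmetric three-speed laws. For an arbitrary symmetric law, the only sufficient condition that we know of is $p>1/2$, noted in~\cite{ST}. Regarding the half-line, it is proved in~\cite{ST} that positive-speed particles are annihilated when $\mu$ is symmetric, and it is conjectured there that negative-speed particles survive with positive probability. Section~\ref{sec:extinction} refutes this conjecture.

Exchanging space and time turns the half-line model into the bullet process, in which a gun fires annihilating bullets at random speeds. For atomless laws, Broutin and Marckert~\cite{BM} proved that the number of survivors among $n$ bullets is distributed as the number of odd cycles of a uniform permutation of $n$ elements. Section~\ref{sec:atomless} contains a short proof of this fact for i.i.d.\ speeds and delays, and extends it to the speeds of the survivors. Meisel~\cite{Meisel} characterized the critical speed pathwise, showed that infinitely many bullets survive when there are finitely many speeds, and left that question open for general laws. By Section~\ref{sec:extinction}, the general answer is negative. Section~\ref{sec:survival} gives, as far as we know, the first atomless law for which the first bullet is proved to survive with positive probability. We do not settle the original bullet problem~\cite{KW}, in which the speeds are uniform; we only reduce it to the convergence of the above series.

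All these results rest on one observation (Lemma~\ref{lem:indep}). If the number of particles is geometric and two diverging lines are drawn from the two ends of the system, then the events that they are hit are independent. This plays the role of the Wiener--Hopf factorization for random walks, and our series is the analogue of Spitzer's~\cite{Spitzer}. The idea of cutting the system along a living particle goes back at least to Piasecki~\cite{Piasecki}, and generating functions in the number of particles were used for three speeds in~\cite{HST}. The effect of adding one particle at an end of the system was described in~\cite{BM,Meisel}.

\section{Definitions and basic properties}\label{sec:def}

Let $\cdots<x_{-1}<x_0=0<x_1<\cdots$ have independent exponential gaps of mean $1$. Particle $k$ starts from $x_k$ with speed $v_k$, where the $v_k$ are i.i.d.\ with law $\mu$ and independent of the gaps. The \emph{system} $[i,j]$ is the process formed by particles $i,\dots,j$ alone; infinite systems are constructed in~\cite{ST}. A \emph{survivor} is a particle that is never annihilated. The speeds of the survivors are nondecreasing from left to right. The \emph{block} with $n\ge0$ particles is the system $[1,n]$ together with the endpoints $x_0$ and $x_{n+1}$. Its \emph{length} is $x_{n+1}-x_0$, and it is \emph{void} if it has no survivor.

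For $v\in\R$ and $t\in(0,\infty]$, the \emph{probe} $(v,t)$ at $x$ is the space-time segment $\{(x+vs,s):0\le s<t\}$. It has no effect on the particles, and it is \emph{hit} if it meets a trajectory. Set
\begin{align*}
A_n(v,t)&=\{\text{the system $[1,n]$ does not hit the probe $(v,t)$ at $x_0$}\},&&0\le n\le\infty,\\
B_n(v,t)&=\{\text{the system $[1,n]$ does not hit the probe $(v,t)$ at $x_{n+1}$}\},&&0\le n<\infty.
\end{align*}
We omit $t$ when it is infinite. The event $A_n(v)$ decreases with $v$. The probability that a particle of speed $v$ at $0$ survives on the positive half-line is
\[\theta_+(v)=\P(A_\infty(v)),\]
and $\theta_-(v)$ denotes the same quantity for the negative half-line. Almost surely, no three of the lines carrying the particles and some given probes pass through one point, and no two of them meet at a given positive time. We discard these null events without further mention.

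We constantly use the following \emph{separation property}. As long as a particle is alive, the particles on either side of it evolve as they would alone. Hence particle $i$ lives until time $t$ if and only if neither side, taken alone, hits the probe $(v_i,t)$ at $x_i$. In particular, a particle of speed $v$ survives on the full line with probability $\theta_+(v)\theta_-(v)$. Similarly, consecutive particles that annihilate among themselves do so in the same way when taken alone.

Since speeds are bounded, for $t<\infty$ the event $A_\infty(v,t)$ is determined by the particles starting in a bounded interval. Thus $\P(A_n(v,t))\to\P(A_\infty(v,t))$. Moreover, the indicator of $A_\infty(v,t)$ is almost surely unaffected by small enough changes of the speeds. By Skorokhod's representation, among laws on $[-1,1]$,
\begin{equation}\label{eq:cont}
\mu\mapsto\P_\mu(A_\infty(v,t))\quad\text{is weakly continuous for }t<\infty.
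\end{equation}
Taking the infimum over $t$ shows that $\theta_+(v)$ is upper semicontinuous in $\mu$.

Finally, for $|z|<1$ let
\[S_+(v,t;z)=(1-z)\sum_{n\ge0}z^n\P(A_n(v,t)),\qquad S_-(v,t;z)=(1-z)\sum_{n\ge0}z^n\P(B_n(v,t)).\]
For $0<z<1$, these are the probabilities of $A_N(v,t)$ and $B_N(v,t)$, where $N$ is independent of the particles and $\P(N=n)=(1-z)z^n$. We also define
\[h_n(v)=\P\big(A_n(v)\cap B_n(v)\cap\{[1,n]\text{ is void}\}\big),\qquad Z(v;z)=\sum_{n\ge0}h_n(v)z^n.\]
A void block has an even number of particles, so $Z(v;z)$ is an even function of $z$.

\section{Survival for distributions with an atom}\label{sec:atom}

On the event $A_n(v)\setminus A_{n-1}(v)$, a particle of speed $v$ at $0$ is rescued by the addition of particle $n$. The expected number of rescues is
\[\rho_+(v)=\sum_{n\ge1}\P\big(A_n(v)\setminus A_{n-1}(v)\big),\]
and $\rho_-(v)$ denotes the same quantity for the negative half-line.

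\begin{theorem}\label{thm:atom}
Assume $p=\mu(\{v\})>0$, and write $\theta_\pm=\theta_\pm(v)$, $\rho_\pm=\rho_\pm(v)$.
\begin{enumerate}[a)]
\item We have
\[p\,(2+2\rho_+-\theta_+)(2+2\rho_--\theta_-)\le1,\]
with equality if $\theta_+\theta_->0$. In particular, $\max(\theta_+,\theta_-)\ge2-p^{-1/2}$.
\item If $\mu$ is symmetric and $v=0$, then
\[\theta_+=\theta_-=\max\Big(0,\ 2+2\rho_+-\frac1{\sqrt p}\Big),\]
and $\rho_+=0$ if and only if $\mu$ is carried by a set $\{-c,0,c\}$. Thus a static particle survives on the full line with probability at least $(2-p^{-1/2})^2$ when $p\ge1/4$, and the inequality is strict unless $\mu$ is carried by such a set.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, both based on a decomposition at the first hit. Fix a probe $(v,t)$ at $x_0$. Let $H_i$ be the event that, in the system $[1,i]$, particle $i$ is the first to hit this probe, and let $s_i$ be the time at which it does so. On $H_i$ we have $v_i<v$. Moreover, particles $1,\dots,i-1$ annihilate among themselves inside the triangle bounded by the probe and the trajectory of $i$, so that $i$ is odd. By separation, for $n\le\infty$,
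\begin{equation}\label{eq:first}
1-\indic_{A_n(v,t)}=\sum_{i=1}^n\indic_{H_i}\,\indic_{A^i_{n-i}(v_i,s_i)},
\end{equation}
where $A^i_m$ is the event $A_m$ for the system $[i+1,i+m]$ and a probe at $x_i$. The $i$th term is the indicator that particle $i$ makes the first hit in $[1,n]$.

Part b) of the first lemma is due to Meisel~\cite{Meisel}; we include a proof based on the same idea.

\begin{lemma}\label{lem:parity}
\begin{enumerate}[a)]
\item For $n\ge1$, we have $A_n(v,t)\subset A_{n-1}(v,t)$ if $n$ is odd, and $A_n(v,t)\supset A_{n-1}(v,t)$ if $n$ is even.
\item $\P(A_n(v))\to\theta_+(v)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta_0=1$ and $\Delta_n=\indic_{A_n}-\indic_{A_{n-1}}$, and define $\Delta^i_n$ likewise from $A^i_n$. Since only odd $i$ contribute to~\eqref{eq:first}, we have for $n\ge1$
\[(-1)^n\Delta_n(v,t)=\sum_{i=1}^n\indic_{H_i}\,(-1)^{n-i}\Delta^i_{n-i}(v_i,s_i).\]
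By induction, $(-1)^n\Delta_n\ge0$ for all probes. This is a).

For each finite $t$, $\limsup_n\P(A_n(v))\le\P(A_\infty(v,t))$. This proves b) if $\theta_+(v)=0$. Otherwise, take expectations in~\eqref{eq:first} with $n=t=\infty$. As $v_i<v$ on $H_i$, we get $\theta_+(v)\sum_i\P(H_i)\le1$. The series $\sum_i\P(H_i)$ thus converges, and the times $s_i$ are finite. We may therefore let $n\to\infty$ in the expectation of~\eqref{eq:first}, by dominated convergence.
\end{proof}

Since $S_+(v;z)=\sum_nz^n\E[\Delta_n(v)]$, the lemma gives, for $0<z<1$,
\begin{equation}\label{eq:even}
S_+(v;z)+S_+(v;-z)=2+2\sum_{n\ge1}z^n\P\big(A_n(v)\setminus A_{n-1}(v)\big)\in[2,2+2\rho_+(v)].
\end{equation}
Using also b) and reflection, we obtain
\begin{equation}\label{eq:limits}
\lim_{z\uparrow1}S_\pm(v;z)=\theta_\pm(v),\qquad\lim_{z\uparrow1}S_\pm(v;-z)=2+2\rho_\pm(v)-\theta_\pm(v)\in[1,\infty].
\end{equation}

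\begin{lemma}\label{lem:indep}
Let $v\le w$ and $t,t'\in(0,\infty]$. Then $A_N(v,t)$ and $B_N(w,t')$ are independent. Equivalently, for $|z|<1$,
\[(1-z)\sum_{n\ge0}z^n\P\big(A_n(v,t)\cap B_n(w,t')\big)=S_+(v,t;z)\,S_-(w,t';z).\]
\end{lemma}

\begin{proof}
We start with a deterministic remark. Suppose that two finite configurations differ by a single particle, which lies to the left of all the others and has speed at most $u$. Then this remains so at all later times. Indeed, the extra particle can only collide with the leftmost common particle. The latter then has a smaller speed, and becomes the extra particle of the other configuration. In particular, the particles of speed greater than $u$ have the same trajectories in both configurations.

Suppose now that both probes of the block with $n$ particles are hit, the left one first by particle $i$ and the right one first by particle $k$. Call this event $E_{i,k}$. Then $v_i<v\le w<v_k$, so $i\ne k$. Particles $1,\dots,i-1$ stay to the left of the line of particle $i$, which never meets the right probe. Hence $i<k$. Let $H'_k$ be the mirror image of $H_i$, namely the event that $k$ is the first to hit the right probe in the system $[k,n]$, and let $s'_k$ be the time of this hit. We claim that
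\begin{equation}\label{eq:both}
E_{i,k}=H_i\cap H'_k\cap\big\{[i+1,k-1]\text{ hits neither $(v_i,s_i)$ at $x_i$ nor $(v_k,s'_k)$ at $x_k$}\big\}.
\end{equation}
We know that $E_{i,k}\subset H_i\cap H'_k$. On $H_i\cap H'_k$, the event $E_{i,k}$ holds if and only if $i$ lives until $s_i$ and $k$ lives until $s'_k$. Assume $s_i\le s'_k$, the other case being the mirror image. By separation, both particles live until $s_i$ if and only if $[i+1,k-1]$ hits neither of their probes before $s_i$. When this happens, the systems $[1,k-1]$ and $[i+1,k-1]$ differ at time $s_i$ only by particle $i$. A first hit of the probe $(v_k,s'_k)$ at $x_k$ requires a speed greater than $v_k$, hence greater than $v_i$. By the initial remark, either both systems hit this probe or neither does. This proves~\eqref{eq:both}.

We now work with power series in $z$, coefficient by coefficient, and omit $z$ from the notation. Let
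\[T_+(v,t;du,ds)=\sum_{i\ge1}z^i\,\P(H_i,\ v_i\in du,\ s_i\in ds),\]
and let $T_-(w,t';du',ds')$ be the corresponding kernel for the right probe. They are carried by $\{u<v\}$ and $\{u'>w\}$ respectively. By~\eqref{eq:first},
\[1-S_+(v,t)=\int T_+(v,t;du,ds)\,S_+(u,s),\]
and similarly for $S_-$. Write $\Gamma(v,t;w,t')$ for the left-hand side in the lemma. The events $H_i$ and $H'_k$ and the block between $x_i$ and $x_k$ involve disjoint sets of gaps and speeds. Summing~\eqref{eq:both} over $i$, $k$ and $n$ thus gives
\[1-S_+(v,t)-S_-(w,t')+\Gamma(v,t;w,t')=\iint T_+(v,t;du,ds)\,T_-(w,t';du',ds')\,\Gamma(u,s;u',s').\]
Subtracting the product of the formulas for $1-S_+$ and $1-S_-$, we find that $D=\Gamma-S_+S_-$ satisfies
\[D(v,t;w,t')=\iint T_+(v,t;du,ds)\,T_-(w,t';du',ds')\,D(u,s;u',s').\]
In this integral we again have $u\le u'$, and the kernels have no constant term. By induction on the degree, all coefficients of $D$ vanish whenever $v\le w$.
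\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atom}]
Let $0<z<1$, $Z=Z(v;z)$ and $g(z)=pzZ$. On $A_n(v)\cap B_n(v)$, every survivor has speed $v$. If there are $k$ survivors, they cut the block into $k+1$ void blocks, none of which hits the probes of speed $v$ at its endpoints. Conversely, any such concatenation belongs to $A_n(v)\cap B_n(v)$. Therefore
\[\sum_{n\ge0}z^n\P\big(A_n(v)\cap B_n(v)\big)=\sum_{k\ge0}(pz)^kZ^{k+1}.\]
The left-hand side is finite, so $g(z)<1$. The same expansion holds at $-z$, with the same value of $Z$. Lemma~\ref{lem:indep} now yields
\begin{equation}\label{eq:strip}
pz\,S_+(v;z)S_-(v;z)=\frac{(1-z)\,g(z)}{1-g(z)},\qquad pz\,S_+(v;-z)S_-(v;-z)=\frac{(1+z)\,g(z)}{1+g(z)}.
\end{equation}
As $z\uparrow1$, $g(z)$ increases to a limit $g(1)\le1$. By~\eqref{eq:limits}, the second identity becomes
\[p\,(2+2\rho_+-\theta_+)(2+2\rho_--\theta_-)=\frac{2g(1)}{1+g(1)}\le1.\]
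If $\theta_+\theta_->0$, the first identity forces $g(1)=1$. This proves a).

In the setting of b), we have $\theta_+=\theta_-$ and $\rho_+=\rho_-$. Part a) then says that $\theta_+\ge2+2\rho_+-p^{-1/2}$, with equality if $\theta_+>0$. This is the stated formula. If $\mu$ is carried by $\{-c,0,c\}$, a particle of negative speed cannot be hit from the right. Then $A_n(0)$ decreases with $n$ by~\eqref{eq:first}, and $\rho_+=0$. Otherwise $\P(v_2<v_1<0)>0$, and on this event particle $2$ makes a rescue if $x_2-x_1$ is small enough. Hence $\rho_+>0$.
\end{proof}

\section{A survival criterion for atomless distributions}\label{sec:atomless}

Let $\mu$ be atomless and $n$ be odd. Place particles $1,\dots,n$ on the circle $\R/x_n\Z$, so that the $n$ gaps between them are i.i.d. Their speeds are distinct, so exactly one of them survives. We denote its speed by $V_n$.

\begin{theorem}\label{thm:atomless}
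Assume $\mu$ is atomless.
\begin{enumerate}[a)]
\item Take a uniform permutation of $n$ elements, and attach an independent copy of $V_k$ to each cycle of odd length $k$. The resulting set has the same law as the set of speeds of the survivors of $[1,n]$.
\item Let $\Lambda(v)=\sum_{n\text{ odd}}\frac1n\P(V_n<v)$. Then
\[\frac2{1+e^{2\Lambda(v)}}\le\theta_+(v)\le e^{-\Lambda(v)}.\]
In particular, $\theta_+(v)>0$ if and only if $\Lambda(v)<\infty$.
\end{enumerate}
\end{theorem}

For later use, we allow some atoms in the main step of the proof. For any $\mu$ and $0<z\le1$, define
\[\nu_z(dw)=\sum_{n\ge0}z^{n+1}\P\big(A_n(w)\cap B_n(w)\big)\,\mu(dw),\qquad\Lambda_z(v)=\nu_z((-\infty,v)).\]
The measure $\nu_z$ increases to $\nu_1$ as $z\uparrow1$. For $z<1$, Lemma~\ref{lem:indep} shows that its density with respect to $\mu$ is $\frac z{1-z}S_+(w;z)S_-(w;z)$.

\begin{lemma}\label{lem:poisson}
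Assume $\mu$ has no atom in $(-\infty,v)$, and let $0<z<1$. The speeds of the survivors of $[1,N]$ that lie in $(-\infty,v)$ form a Poisson process with intensity $\nu_z$ on this interval, and
\begin{equation}\label{eq:ratio}
S_+(v;z)=e^{-2\Lambda_z(v)}\,S_+(v;-z).
\end{equation}
Moreover,
\begin{equation}\label{eq:bounds}
\frac2{1+e^{2\Lambda_1(v)}}\le\theta_+(v)\le e^{-\Lambda_1(v)}.
\end{equation}
\end{lemma}

\begin{proof}
Particles $i_1<\dots<i_k$ with speeds $w_1,\dots,w_k$ all survive if and only if $w_1\le\dots\le w_k$ and none of the $k+1$ blocks that they delimit hits the probe of an adjacent one of these particles. Given such speeds, sum the probability of this event over the numbers of particles in the $k+1$ blocks. By Lemma~\ref{lem:indep}, the result is
\[(1-z)z^k\cdot\frac{S_-(w_1;z)}{1-z}\cdot\prod_{j=1}^{k-1}\frac{S_+(w_j;z)S_-(w_{j+1};z)}{1-z}\cdot\frac{S_+(w_k;z)}{1-z}.\]
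Hence, for measurable $\psi\ge0$,
\begin{equation}\label{eq:moments}
\E\sum_{\substack{i_1<\dots<i_k\\\text{survivors of }[1,N]}}\psi(v_{i_1},\dots,v_{i_k})=\int_{w_1\le\dots\le w_k}\psi\,d\nu_z^{\otimes k}.
\end{equation}
On $(-\infty,v)$, where $\nu_z$ has no atom, these are the factorial moments of a Poisson process. All counts are bounded by $N$, which has an exponential moment, so their joint laws are determined by their moments. This proves the first assertion.

Let $X$ and $Y$ be the numbers of survivors with speeds $<v$ and $\ge v$ respectively. By~\eqref{eq:moments}, $\E\big[\binom Xk\binom Yl\big]=\E\binom Xk\,\E\binom Yl$, so $X$ and $Y$ are independent. If we repeat the above computation on the event $A_N(v)$, with $w_1\ge v$, then Lemma~\ref{lem:indep} multiplies the factor of the first block by $S_+(v;z)$. Thus $\E\big[\indic_{A_N(v)}\binom Yl\big]=S_+(v;z)\,\E\binom Yl$, and $Y$ is also independent of $A_N(v)$. Now $N\equiv X+Y$ modulo $2$, and $X=0$ on $A_N(v)$. Consequently
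\begin{align*}
\frac{1-z}{1+z}&=\E[(-1)^N]=e^{-2\Lambda_z(v)}\,\E[(-1)^Y],\\
\frac{1-z}{1+z}\,S_+(v;-z)&=\E\big[(-1)^N\indic_{A_N(v)}\big]=S_+(v;z)\,\E[(-1)^Y].
\end{align*}
Dividing gives~\eqref{eq:ratio}. Finally, by~\eqref{eq:even} and~\eqref{eq:ratio},
\[e^{-2\Lambda_z(v)}\big(2-S_+(v;z)\big)\le S_+(v;z)\le\P(X=0)=e^{-\Lambda_z(v)},\]
and~\eqref{eq:bounds} follows by letting $z\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atomless}]
As $\mu$ is atomless, $\P(A_n(w)\cap B_n(w))=h_n(w)$, which vanishes for odd $n$. Cutting the circle along the trajectory of the survivor and using cyclic symmetry, we get $\P(V_n\in dw)=n\,h_{n-1}(w)\,\mu(dw)$ for odd $n$. Therefore
\[\nu_z(dw)=\sum_{n\text{ odd}}\frac{z^n}n\,\P(V_n\in dw),\]
and b) is~\eqref{eq:bounds}. In a uniform permutation of $N$ elements, the numbers of cycles of lengths $k=1,2,\dots$ are independent Poisson variables with means $z^k/k$ (Shepp and Lloyd~\cite{SL}). When $n$ is replaced by $N$, both sets in a) are thus Poisson processes with intensity $\nu_z$. Comparing coefficients of $z^n$ gives a).
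\end{proof}

\section{Extinction for a symmetric distribution with a density}\label{sec:extinction}

\begin{theorem}\label{thm:extinction}
There is a symmetric, absolutely continuous law on $[-1,1]$, with density bounded away from $0$, such that $\theta_+(v)=0$ for all $v>-1$. Under this law, almost surely every particle on the half-line is annihilated.
\end{theorem}

We start from a law with heavy atoms at $\pm1$, under which particles of speed $-1$ destroy every other leftmost particle. We then spread out these atoms a little at a time. The main task is to show that the remaining atoms still have this effect after each step.

Let $\M$ be the set of symmetric laws on $[-1,1]$ with no atom in $(-1,1)$. For $\mu\in\M$, let $r=\mu(\{-1\})$, let $f_n(\mu)$ be the probability that $[1,n]$ is void, and put
\[F_\mu(z)=\sum_{n\ge0}f_n(\mu)z^n,\qquad F_\mu=F_\mu(1)\in[1,\infty],\qquad g(z)=rz\,Z(-1;z).\]

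\begin{lemma}\label{lem:void}
Let $\mu\in\M$ and $0<z<1$. Then $g(z)$ is the probability that $[1,N]$ has a survivor of speed $-1$, and
\[(1-g(z))^2\le(1-z)\,F_\mu(z)\,e^{F_\mu(z)}.\]
If $F_\mu<\infty$, then $\theta_+(v)=0$ for all $v>-1$.
\end{lemma}

\begin{proof}
A particle or probe of speed $-1$ is never hit from the right. Hence particle $i$ is the leftmost survivor of speed $-1$ with probability $\P(N\ge i)\,r\,h_{i-1}(-1)$, and these probabilities add up to $g(z)$.

As $v\downarrow-1$, the event $A_N(v)$ increases to the event that no survivor has speed $-1$, and $B_N(-v)$ increases to the event that no survivor has speed $1$. By Lemma~\ref{lem:indep} and symmetry, $(1-g(z))^2$ is the probability that all survivors have speeds in $(-1,1)$. If there are $k$ such survivors, their speeds increase and they separate $k+1$ void blocks. This probability is thus at most $(1-z)\sum_kF_\mu(z)^{k+1}/k!$. The last assertion follows from $S_+(v;z)\le1-g(z)$ and~\eqref{eq:limits}.
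\end{proof}

The next lemma shows that the finiteness of $F_\mu$ is stable, as long as no short subinterval of $(-1,1)$ carries too much mass.

\begin{lemma}\label{lem:stable}
Let $K>1$ and $\delta\in(0,1]$. Let $(\mu_j)$ be a sequence in $\M$ such that $\mu_j(I)\le1/(6K^2)$ for all $j$ and all intervals $I\subset(-1,1)$ of length at most $\delta$. If
\[F^*:=\sum_{n\ge0}\limsup_{j\to\infty}f_n(\mu_j)<K,\]
then $\limsup_jF_{\mu_j}\le F^*$.
\end{lemma}

\begin{proof}
Put $\lambda=6K^2$ and suppose that the conclusion fails. Along a subsequence, each $f_n(\mu_j)$ converges, and the limits have a sum $F^\infty\in[1,F^*]$. We can choose this subsequence, and a number $\eps$, so that
\[0<\eps<\frac{e^{-\lambda}}{2K},\qquad F^\infty+\eps\le K,\qquad F_{\mu_j}>F^\infty+\eps\ \text{ for all }j.\]
Define $z_j\in(0,1)$ by $F_{\mu_j}(z_j)=F^\infty+\eps$. Then $z_j\to1$. Indeed, along a subsequence bounded away from $1$, dominated convergence would give $\limsup F_{\mu_j}(z_j)\le F^\infty$.

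Give a set of blocks the \emph{weight} $\sum_nz_j^n\,\P_{\mu_j}(\text{the block with $n$ particles is in the set})$. The void blocks have total weight at most $K$. For $w\in[-1,1]$, let $\tau(w,L)$ be the weight of the void blocks of length greater than $L$ that do not hit the probe of speed $w$ at their right endpoint. Then $\tau(L):=\tau(1,L)$ is the weight of all void blocks of length greater than $L$. We omit the index $j$, and for a quantity $u$ that depends on $j$ and is nonincreasing in $L$ we write
\[\langle u\rangle=\lim_{L\to\infty}\limsup_{j\to\infty}u(L).\]

\emph{Step 1: the weight of long blocks.} We claim that
\begin{equation}\label{eq:escape}
\langle\tau\rangle=\eps\qquad\text{and}\qquad\langle r\,\tau(-1,\cdot)\rangle=0.
\end{equation}
We have $\sum_{n\le m}\P(x_{n+1}>L)\to0$ as $L\to\infty$, and $\sum_{n>m}\P(x_{n+1}\le L)\to0$ as $m\to\infty$. In proving~\eqref{eq:escape}, we may therefore measure blocks by their number of particles instead of their length. The first identity then follows from the choice of $z_j$. For the second, let $m\ge2$ and $y=(1-\frac1m)z$, so that $y^{n+1}\le z^{n+1}/2$ for $n>m$. By Lemma~\ref{lem:void},
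\[\frac{rz}2\sum_{n>m}z^nh_n(-1)\le g(z)-g(y)\le1-g(y)\le\sqrt{\big(1-z+\tfrac1m\big)Ke^K}.\]
It remains to let $j\to\infty$ and then $m\to\infty$.

\emph{Step 2: a long void block contains a wide pair.} In a void block, the annihilating pairs do not cross. Call a pair, or a gap, \emph{outer} if it is not enclosed by a pair. The \emph{width} of a pair is the initial distance between its two particles. Let $a_k$ be the weight of the void blocks with $k$ outer pairs. Cutting at an outer gap produces two void systems, which depend neither on this gap nor on each other. Hence $a_{k+l}\le a_ka_l$, and
\[\sum_{k\ge m}a_k\le K\min_{1\le i\le m}a_i\le\frac{K^2}m.\]
For the same reason, the void blocks with an outer gap greater than $d$ have weight at most $K^2e^{-d}$. If a void block of length greater than $L$ has fewer than $m$ outer pairs, all of width at most $M$, then one of its outer gaps exceeds $L/m-M$. So the void blocks of length greater than $L$ with no outer pair of width greater than $M$ have weight at most
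\[\omega(M,L)=K^2\inf_{m\ge1}\Big(\frac1m+e^{M-L/m}\Big).\]
This bound does not depend on $j$, and tends to $0$ as $L\to\infty$.

\emph{Step 3: cutting at a wide pair.} Consider a block counted in $\tau(w,L)$ that has an outer pair of width greater than $M$. Let $u<1$ be the speed of the right particle of this pair. The pair cuts the block into three void blocks. The middle one has length greater than $M$ and does not hit the probe of speed $u$ at its right endpoint. The pair lives for a time greater than $M/2$. So if $u\ge w+\delta$, the third block has length greater than $\delta M/2$, since otherwise the probe of speed $w$ would be hit. Put $w'=\min(w+\delta,1)$. Separating the cases $u=-1$, $u\in(-1,w')$ and $u\ge w+\delta$, we obtain
\begin{equation}\label{eq:recursion}
\tau(w,L)\le\omega(M,L)+K^2r\,\tau(-1,M)+K^2\int_{(-1,w')}\tau(u,M)\,\mu(du)+K\,\tau(\delta M/2)^2.
\end{equation}

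Let $\varphi(w)=\exp\big(\lambda\,\mu((-1,w))\big)$, which lies in $[1,e^\lambda]$. Since $\mu$ has no atom in $(-1,1)$, the assumption on intervals gives
\[K^2\int_{(-1,w')}\varphi\,d\mu=\frac{K^2}\lambda\big(\varphi(w')-1\big)\le\frac e6\,\varphi(w)\le\frac12\,\varphi(w).\]
Set $\sigma(L)=\sup_w\tau(w,L)/\varphi(w)$, so that $e^{-\lambda}\tau(L)\le\sigma(L)\le K$. Then~\eqref{eq:recursion} implies
\[\sigma(L)\le\omega(M,L)+K^2r\,\tau(-1,M)+\tfrac12\sigma(M)+K\,\tau(\delta M/2)^2.\]
Let $j$, $L$ and $M$ tend to infinity, in this order. By~\eqref{eq:escape}, $\langle\sigma\rangle\le\frac12\langle\sigma\rangle+K\eps^2$. Hence $e^{-\lambda}\eps\le\langle\sigma\rangle\le2K\eps^2$, contrary to the choice of $\eps$.
\end{proof}

We now describe how atoms are spread out, here and in the next section. Let $\mu$ be a symmetric law on $[-1,1]$ whose atoms lie in $\{-1,0,1\}$, and let $0<\kappa<1/2$ and $0<\eta<1$. Independently \emph{mark} each particle of speed $-1$, $0$ or $1$ with probability $\kappa$. Add $\eta U$ to the speed of each marked particle, where the variables $U$ are independent and uniform on $[0,1]$, $[-1,1]$ or $[-1,0]$ respectively. The new speeds have a symmetric law $\mu^\eta$, and this construction couples all values of $\eta$.

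In a finite system, the following holds almost surely for all small enough $\eta$. The pairs that annihilate under $\mu$ still do so under $\mu^\eta$, along trajectories that converge as $\eta\to0$. Every further collision involves two survivors of the original system that had the same original speed. Indeed, the evolution up to any fixed time is stable, and survivors with distinct speeds move apart.

\begin{lemma}\label{lem:spread}
Let $\mu\in\M$ with $F_\mu<\infty$, and take $\kappa=1/(48F_\mu^2)$. Then $F_{\mu^\eta}\le(1-2\kappa)^{-3}F_\mu$ for all small enough $\eta$.
\end{lemma}

\begin{proof}
Suppose that a block is void under $\mu^\eta$ for arbitrarily small $\eta$. Then under $\mu$ it has no survivor with speed in $(-1,1)$, because such speeds are distinct. Say that it has $i$ survivors of speed $-1$ and $i'$ of speed $1$. Under $\mu^\eta$, each unmarked particle among the first group must annihilate with a marked particle of this group on its left. So every initial segment of the group contains at least as many marked as unmarked particles. Let $b_i$ be the probability that $i$ independent marks have this property. Then $\sum_{i\ge0}b_i=1/(1-2\kappa)$, this being the mean hitting time of $-1$ by a simple random walk that steps up with probability $\kappa$. The mirror condition applies to the second group.

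Cutting at the survivors, we also have
\[\sum_n\P_\mu\big([1,n]\text{ has $i$ survivors of speed $-1$, $i'$ of speed $1$, and no other}\big)\le g(1)^{i+i'}F_\mu\le F_\mu.\]
The marks are independent of the original system. Therefore
\[\sum_n\limsup_{\eta\to0}f_n(\mu^\eta)\le(1-2\kappa)^{-2}F_\mu<K:=2F_\mu.\]
Choose $\delta\in(0,1]$ such that $\mu(I)\le\kappa$ for all intervals $I\subset(-1,1)$ of length at most $\delta$. For these intervals, $\mu^\eta(I)\le2\kappa=1/(6K^2)$. Lemma~\ref{lem:stable} thus applies along any sequence $\eta_j\to0$, and gives $\limsup_{\eta\to0}F_{\mu^\eta}\le(1-2\kappa)^{-2}F_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extinction}]
Under the law $\frac12(\delta_{-1}+\delta_1)$, the void blocks are the Dyck words, so that $\sum_nf_n=\sum_m\frac1{m+1}\binom{2m}m4^{-m}=2$. Each $f_n$ is continuous in total variation. By Lemma~\ref{lem:stable} with $K=3$, there is thus $c\in(0,1)$ such that
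\[\mu_1=\frac{1-c}2(\delta_{-1}+\delta_1)+c\,\mathrm{Unif}[-1,1]\]
satisfies $F_{\mu_1}<\infty$.

We construct laws $\mu_k\in\M$ with $F_k:=F_{\mu_k}<\infty$, and finite times $t_k$, such that
\begin{equation}\label{eq:induction}
\P_{\mu_k}\big(A_\infty(-1+\tfrac1j,t_j)\big)<\tfrac1j\qquad\text{for }1\le j\le k.
\end{equation}
Once $\mu_k$ is defined, Lemma~\ref{lem:void} provides $t_k$. We then put $\mu_{k+1}=\mu_k^\eta$, with $\kappa_k=1/(48F_k^2)$. By Lemma~\ref{lem:spread} and~\eqref{eq:cont}, we can take $\eta$ so small that $F_{k+1}\le(1-2\kappa_k)^{-3}F_k$ and that the $k$ inequalities~\eqref{eq:induction} remain true for $\mu_{k+1}$.

If $\sum_k\kappa_k$ were finite, then $(F_k)$ would be bounded, and so $(\kappa_k)$ would be bounded away from $0$, which is absurd. Hence $\sum_k\kappa_k=\infty$, and the total mass $(1-c)\prod_{i<k}(1-\kappa_i)$ of the atoms of $\mu_k$ tends to $0$. The remaining parts of the $\mu_k$ are absolutely continuous and increase with $k$. So $\mu_k$ converges in total variation to a symmetric, absolutely continuous law $\mu$ with density at least $c/2$. By~\eqref{eq:cont} and~\eqref{eq:induction}, this law satisfies $\theta_+(-1+\frac1j)\le\frac1j$ for all $j$. As $\theta_+$ is nonincreasing, it vanishes on $(-1,\infty)$. Finally, any given particle on the half-line survives with probability at most $\int\theta_+\,d\mu=0$.
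\end{proof}

\section{Survival for a symmetric distribution with a density}\label{sec:survival}

\begin{theorem}\label{thm:survival}
There is a symmetric, absolutely continuous law on $[-1,1]$, with density bounded away from $0$, such that $\theta_+(v)>0$ if and only if $v<0$.
\end{theorem}

This time we spread out an atom at $0$, always with $\kappa=1/3$. A superscript $\eta$ refers to the law $\mu^\eta$.

\begin{lemma}\label{lem:spread0}
Let $\mu$ be a symmetric law on $[-1,1]$ whose only atom is $0$, and assume $\theta:=\theta_+(0)>0$. Then $\theta^\eta_+(0)>0$ for all small enough $\eta$, and $\limsup_{\eta\to0}\Lambda_1^\eta(v)\le\Lambda_1(v)$ for all $v<0$.
\end{lemma}

\begin{proof}
Write $S(z)=S_+(0;z)$, $\theta^\eta=\theta^\eta_+(0)$ and $q=\mu^\eta(\{0\})=\frac23\mu(\{0\})$. Suppose that $A_N(0)$ holds under $\mu$. For small $\eta$, the probe can only be hit under $\mu^\eta$ by one of the static survivors of the original system. If the $j$th of them is the first to hit it, then this particle is marked. The previous $j-1$ annihilate in pairs, and each pair contains a marked particle. So the marked particles form a strict majority among the first $j$. The probability that this occurs for some $j$ is at most $\kappa/(1-\kappa)=1/2$. By Fatou's lemma, $\liminf_{\eta\to0}S^\eta(z)\ge S(z)/2$.

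Consequently, for every $z$ close enough to $1$, there is $\eta(z)>0$ such that $S^\eta(z)\ge\theta/3$ for $\eta<\eta(z)$. For such $\eta$, apply~\eqref{eq:strip} to $\mu^\eta$ and $v=0$, with $g^\eta(z)=qzZ^\eta(0;z)$. The first identity gives
\[0<1-g^\eta(z)\le\frac{9(1-z)}{qz\theta^2}.\]
The second then gives $|S^\eta(-z)-q^{-1/2}|\le\eps(z)$, where $\eps(z)$ does not depend on $\eta$ and tends to $0$ as $z\uparrow1$. By Theorem~\ref{thm:atom} and~\eqref{eq:even},
\[\theta^\eta\ge S^\eta(z)+S^\eta(-z)-q^{-1/2}\ge S^\eta(z)-\eps(z).\]
This is positive when $\eps(z)<\theta/3$, which proves the first assertion.

Since $\theta^\eta>0$, Theorem~\ref{thm:atom} and~\eqref{eq:limits} show that $S^\eta(-y)\to q^{-1/2}$ as $y\uparrow1$. Hence $e^{-2\Lambda^\eta_1(0)}=\theta^\eta\sqrt q$ by~\eqref{eq:ratio}. Using~\eqref{eq:ratio} again at $z$,
\[e^{-2(\Lambda^\eta_1(0)-\Lambda^\eta_z(0))}=\frac{\theta^\eta}{S^\eta(z)}\cdot\sqrt q\,S^\eta(-z)\ge\Big(1-\frac{3\eps(z)}\theta\Big)\big(1-\eps(z)\big).\]
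Thus $\Lambda^\eta_1(0)-\Lambda^\eta_z(0)\le\eps'(z)$ for $\eta<\eta(z)$, where $\eps'(z)\to0$ as $z\uparrow1$. As $\nu^\eta_1\ge\nu^\eta_z$, it follows that $\Lambda_1^\eta(v)\le\Lambda^\eta_z(v)+\eps'(z)$ for $v<0$. Now $\Lambda^\eta_z(v)$ is the mean number of survivors of $[1,N]$ with speed less than $v$, so it tends to $\Lambda_z(v)\le\Lambda_1(v)$ as $\eta\to0$, by dominated convergence. Letting $\eta\to0$ and then $z\uparrow1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
By Theorem~\ref{thm:atom}, the law $\mu_1=\frac12\delta_0+\frac12\mathrm{Unif}[-1,1]$ satisfies the assumptions of Lemma~\ref{lem:spread0}. We may therefore define inductively $\mu_{k+1}=\mu_k^{\eta_k}$, with $\eta_k$ so small that these assumptions still hold and that
\[\Lambda_1^{\mu_{k+1}}(-1/j)\le\Lambda_1^{\mu_k}(-1/j)+2^{-k}\qquad\text{for }1\le j\le k.\]
Each $\Lambda_1^{\mu_k}(0)$ is finite by~\eqref{eq:bounds}. Hence $C(v)=\sup_k\Lambda_1^{\mu_k}(v)$ is finite for every $v<0$. As before, $\mu_k$ converges in total variation to a symmetric, absolutely continuous law $\mu$, here with density at least $1/4$. By~\eqref{eq:bounds} and upper semicontinuity, this law satisfies $\theta_+(v)\ge2/(1+e^{2C(v)})>0$ for $v<0$. On the other hand, symmetry gives $\P(V_n<0)=1/2$ for all odd $n$. So $\theta_+(v)=0$ for $v\ge0$, by Theorem~\ref{thm:atomless}.
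\end{proof}

\subsection*{Remarks}
\begin{itemize}
\item For the symmetric three-speed law, write $S_+(0;z)=1-f$. Then $S_+(0;-z)=1+f$ by~\eqref{eq:even}, and eliminating $g$ from~\eqref{eq:strip} gives $pzf^4-(1+2p)zf^2+2f-(1-p)z=0$. This is the equation of~\cite[Theorem~2]{HST}.

\item Among symmetric laws on $[-1,1]$ with an atom at $0$, the probability $\theta_+(0)$ is continuous in total variation. We saw that it is upper semicontinuous, and it is lower semicontinuous by Theorem~\ref{thm:atom}, because $\rho_+$ is a sum of nonnegative continuous terms.

\item Through the change of speeds $v\mapsto1/(2+v)$, see~\cite[Section~2]{ST}, Theorems~\ref{thm:extinction} and~\ref{thm:survival} concern bullets fired at Poisson times with absolutely continuous speeds in $[1/3,1]$. In the first case no bullet survives. In the second, the first bullet can survive exactly when its speed exceeds $1/2$. The two densities are not explicit, and the constructions do not keep them bounded.

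\item The proof of Theorem~\ref{thm:atomless} uses only three facts: the gaps are i.i.d., the coincidences discarded in Section~\ref{sec:def} have probability $0$, and $A_\infty(v,t)$ depends on finitely many particles for $t<\infty$. They hold for unit gaps and any atomless law that is bounded below. The original bullet problem has unit gaps and $\mu(dv)=v^{-2}dv$ on $[1,\infty)$. Its first bullet therefore survives with positive probability if and only if $\sum_{n\text{ odd}}\frac1n\P(V_n<v)<\infty$ for some $v>1$. We were unable to decide whether this holds.
\end{itemize}

\end{document}
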